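\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\diamond}
\newcommand{\Eq}[1]{\mathrm{E}#1}
\newcommand{\nmodels}{\not\models}
\newcommand{\qp}[2]{[#1\op #2]}
\newcommand{\ql}[2]{[#1\backslash #2]}
\newcommand{\qr}[2]{[#1/#2]}

\title[Three rows of the implication graph]{Short proofs for three difficult rows of the magma implication graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Equational Theories Project decided every implication between the $4694$ magma laws of order at most four. Its hardest case, $\Eq{1729}\nmodels\Eq{817}$, required about $4000$ lines of \emph{Lean}. We give a short proof of this result that can be checked by hand, together with short proofs of $\Eq{1323}\nmodels\Eq{2744}$ and $\Eq{1516}\nmodels\Eq{255}$. We then find, without computer calculation, all consequences of order at most four of these three hypotheses. This simplifies part of the classification only: the rest of the implication graph is not reproved.
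\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper revisits some of the most difficult entries in the classification obtained by the \emph{Equational Theories Project} (ETP) \cite{etp}.

\subsection{Magmas and equational laws}

A \emph{magma} is a set $M$ with a binary operation $\op$, which we often write as juxtaposition. A \emph{law} is a formal identity $w\simeq w'$ between two words, and its \emph{order} counts the operations on both sides. We write $\mathrm E\models\mathrm E'$ if $\mathrm E'$ holds in all magmas in which $\mathrm E$ holds. As in \cite{etp}, laws are taken up to renaming variables and exchanging sides, and all tautologies are represented by the single law $\Eq{1}$. This leaves $4694$ laws of order at most four. We are concerned with
\begin{align}
x&\simeq (yy)((yx)y), \tag{E1729}\\
x&\simeq y(((yy)x)y), \tag{E1323}\\
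x&\simeq (yy)(x(xy)). \tag{E1516}
\end{align}
The other numbered laws that we use are listed in Appendix~\ref{app}.

\subsection{The implication graph and earlier work}

The main result of \cite{etp} decides $\mathrm E\models\mathrm E'$ for all $22\,028\,942$ pairs of distinct laws. Nearly all of these pairs are routine for a machine. Janota \cite{janota} found that \emph{Vampire} proves every true implication and leaves only $1062$ pairs undecided. Janota, Rawson and Schulz \cite{jrs} extracted $261$ certified countermodels from its saturations, and Zhao et al.\ \cite{zhao} automated a family of infinite countermodels for laws of order five.

On the other hand, about two dozen refutations in \cite{etp} needed individual constructions. The one reported as hardest, $\Eq{1729}\nmodels\Eq{817}$, took months of work and slightly more than $4000$ lines of \emph{Lean}. Its proof builds the squares first and then fills the other blocks of the multiplication table in several greedy stages. The refutations $\Eq{1323}\nmodels\Eq{2744}$ and $\Eq{1516}\nmodels\Eq{255}$ also have dedicated constructions in the project's blueprint \cite{blueprint}. Those three constructions are the closest earlier work, and we know of no shorter published treatment of them.

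\subsection{Outcomes}

\begin{theorem}\label{main}
Among the laws of order at most four:
\begin{itemize}
\item[(i)] $\Eq{1729}$ implies exactly $\Eq{1}$, $\Eq{1629}$, $\Eq{1729}$, $\Eq{2441}$ and $\Eq{2541}$;
\item[(ii)] $\Eq{1323}$ implies exactly $\Eq{1}$, $\Eq{1223}$, $\Eq{1323}$, $\Eq{1426}$, $\Eq{1526}$ and $\Eq{2644}$;
\item[(iii)] $\Eq{1516}$ implies exactly $\Eq{1}$, $\Eq{1426}$ and $\Eq{1516}$.
\end{itemize}
In particular $\Eq{1729}\nmodels\Eq{817}$, $\Eq{1323}\nmodels\Eq{2744}$ and $\Eq{1516}\nmodels\Eq{255}$.
\end{theorem}

\textbf{This falls short of the full theorem of \cite{etp}.} Together with its mirror image, Theorem~\ref{main} covers six complete rows of the graph, or $28\,158$ pairs. We have no simpler proof for the other rows. The statements in the theorem are known, and the contribution is their proof, which uses no result of \cite{etp} and no computer search. It has not been formalized.

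The main idea is to prescribe the squaring map in advance and to give it \emph{no periodic points}. For $\Eq{1729}$ and $\Eq{1323}$, each instance of the law links products to quotients, and a greedy construction is in danger whenever a chain of links closes up. But the elements involved get squared as one follows such a chain. If squaring has no cycles, the links therefore form a forest, and the table can be filled by walking along its trees. One completion lemma then serves for both laws. For $\Eq{1516}$ a direct greedy argument with three rules is enough.

Several ingredients are borrowed. Linear models, and greedy extension of a seed by fresh elements, are methods of \cite[\S5]{etp}. So is the separate treatment of squares and non-squares. Completing a partial table while keeping track of both divisions goes back to Evans \cite{evans}. Our seed for $\Eq{1516}$ has non-squares whose square is an idempotent $e$ and which reach $e$ after at most two left multiplications by $e$. As we recall it, this pattern also occurs in the larger construction of \cite{blueprint}.

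\section{Notation and mathematical foundations}

Write $L_yx=yx$, $R_yx=xy$ and $Sx=xx$. A \emph{quasigroup} is a magma in which all $L_y$ and $R_y$ are bijective. The positive part of Theorem~\ref{main} is quickly dealt with.

\begin{lemma}\label{positive}
All the implications listed in Theorem~\ref{main} hold.
\end{lemma}

\begin{proof}
The law $\Eq{1729}$ says $L_{Sy}R_yL_y=\mathrm{id}$. So every left multiplication is injective, and $L_{Sy}$ is bijective. Hence $R_yL_yL_{Sy}=\mathrm{id}$, which is $\Eq{2541}$. Putting $y=x$ in these two laws gives $\Eq{1629}$ and $\Eq{2441}$.

The law $\Eq{1323}$ says $L_yR_yL_{Sy}=\mathrm{id}$. So every left multiplication is surjective, and $L_{Sy}$ is bijective. Hence $L_{Sy}L_yR_y=\mathrm{id}$, which is $\Eq{1526}$. Putting $y=x$ gives $\Eq{1223}$ and $\Eq{1426}$. With $s=Sx$, the latter reads $s(xs)=x$, while $\Eq{1526}$ gives $(Ss)(s(xs))=x$. Thus $(Ss)x=x$, which is $\Eq{2644}$.

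Finally, putting $y=x$ in $\Eq{1516}$ gives $\Eq{1426}$.
\end{proof}

\section{Counterexample constructions}

\subsection{A greedy construction for $\Eq{1516}$}

This subsection is independent of the rest of the section.

\begin{proposition}\label{p1516}
Some magma satisfies $\Eq{1516}$ but neither $\Eq{255}$ nor $\Eq{1489}$.
\end{proposition}

\begin{proof}
Take the carrier $\{e,f,g,z_1,z_2,\dots\}$, and set $Se=Sf=Sg=e$ and $Sz_n=z_n$. Start with the partial operation
\[
xx=Sx\ \text{ for all }x,\qquad ef=e,\qquad eg=f,\qquad fe=fg=g.
\]
Any total extension violates $\Eq{255}$, as $((ff)f)f=e$. It also violates $\Eq{1489}$, as $(ef)(e(fe))=e$. Put $\Sigma(x,u)=\{Sy: xy=u\}$. We maintain three rules.
\begin{itemize}
\item[1.] If $xy=u$ and $xu=v$, then $(Sy)v$ is defined and equals $x$.
\item[2.] If $xu$ is undefined, then $x\notin\Sigma(x,u)$, and the partial map $s\mapsto sx$ on $\Sigma(x,u)$ is injective and takes no value in $\Sigma(x,u)$.
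\item[3.] If $xy=x$, then $y=x$ or $(x,y)=(e,f)$.
\end{itemize}
These hold initially. For Rule 1, note that $e(ey)=e$ and $f(fy)=g$ for $y\in\{e,f,g\}$. For Rule 2, the only undefined pair with nonempty $\Sigma$ is $(g,e)$, where $\Sigma=\{e\}$ and $eg=f$.

Suppose that $pq$ is undefined, and let $\Sigma=\Sigma(p,q)$. Choose $z=z_n\ne p,q$ occurring in no off-diagonal entry so far. Add the finitely many entries
\[
pq=z,\qquad sz=p\quad(s\in\Sigma),\qquad z(sp)=s\quad(s\in\Sigma,\ sp\text{ defined}).
\]
They are consistent by Rule 2. Since $p\notin\Sigma$, they preserve Rule 3.

For Rule 1 we look at each row $x$ that has changed. In row $p$, the new instances are $py=q$, $pq=z$, and they require $(Sy)z=p$. In row $s\in\Sigma$, the only new instance is $sz=p$, $sp=v$, and it requires $zv=s$. These entries have been added. Row $z$ has no new instance, because no $sp$ lies in $\Sigma$.

For Rule 2, let $xu$ be still undefined, and let $\Sigma'$ be the new value of $\Sigma(x,u)$. We may assume that $\Sigma'$ is nonempty.
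\begin{itemize}
\item Case 1: $x=z$. Then $\Sigma'=\{s\}$ for some $s\neq z$. If $sz$ is defined, then $s\in\Sigma$, so $sz=p\ne s$.
\item Case 2: $u=z$. Then $x=p$ and $\Sigma'=\{Sq\}$. We have $p\ne Sq$, because $(Sq)q$ was defined from the start. If $(Sq)p=Sq$, then Rule 3 gives $Sq=e$ and $p=f$, and again $pq$ was defined from the start.
\item Case 3: $x,u\ne z$ and $z\notin\Sigma'$. Then the set is unchanged. The map $s\mapsto sx$ gains at most the value $z$, at the single point $p$.
\item Case 4: $x,u\neq z$ and $z\in\Sigma'$. Then $x\in\Sigma$ and $u=p$, and $z$ is the only new element of $\Sigma'$. The product $zx$ is undefined, because no $sp$ lies in $\Sigma$. So the map is unchanged unless $x=q$ and $p\in\Sigma(q,p)$. In that event $qy=p=Sy$ and $py'=q=Sy'$ for some $y,y'$. As $qp$ and $pq$ were undefined, neither $y$ nor $y'$ is idempotent. Thus $p=q=e$, which is absurd.
\end{itemize}
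The rules are therefore preserved. Treating all pairs in turn gives a total operation, and Rule 1 says that it satisfies $\Eq{1516}$.
\end{proof}

\subsection{Affine models with aperiodic squaring}

We now treat two cases in parallel. Case I will be used for $\Eq{1729}$, and Case II for $\Eq{1323}$. Let $\beta=i$ in Case I, and let $\beta$ be a complex root of $X^4+X^3+X^2+1$ in Case II. This quartic is irreducible, since it has no integer root and has the irreducible factor $X^3+X+1$ modulo $2$. In both cases $\beta$ is a unit of $K=\Z[\beta]$. Give $K$ the operation
\[
x\op y=\beta^{-2}x+\beta y+1 .
\]
A \emph{root} is an element outside the image of $S$. A \emph{ray} is a sequence $v,Sv,S^2v,\dots$ of distinct elements that starts at a root.

\begin{lemma}\label{affine}
The magma $K$ is a quasigroup. It satisfies $\Eq{1729}$ in Case I and $\Eq{1526}$ in Case II. It is a disjoint union of rays, and $0$ is a root.
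\end{lemma}

\begin{proof}
The first claim holds because $\beta$ is a unit. In Case I we have $(y\op x)\op y=(1+i)y-ix$ and $Sy=(i-1)y+1$, which gives $\Eq{1729}$. In Case II,
\[
Sy\op(y\op(x\op y))=x+(\beta^4+\beta^3+\beta^2+1)\bigl(\beta^{-4}(\beta^3-\beta^2+1)y+\beta^{-2}\bigr)=x .
\]

Write $Sx=\sigma x+1$, where $\sigma=\beta^{-2}+\beta$. The ring homomorphism $\beta\mapsto1\in\Z/2\Z$ sends $\sigma$ to $0$. The homomorphism $\beta\mapsto2\in\Z/5\Z$ (Case I) or $\beta\mapsto10\in\Z/17\Z$ (Case II) sends $\sigma$ to $1$. So $\sigma\ne0$, and neither $\sigma$ nor $1-\sigma$ is a unit. It follows that $S$ is injective, that $0$ is a root, and that $h(x)=(1-\sigma)x-1$ never vanishes. Since $h(Sx)=\sigma h(x)$, the absolute norm of $h(x)$ is a positive integer that strictly increases under $S$. This excludes cycles and infinite backward chains.
\end{proof}

\subsection{Greedy constructions along trees}

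Let $M$ be the disjoint union of copies $K_0,K_1,\dots$ of $K$. In Case I, adjoin one more element $t$, and let $St$ be the zero of $K_0$. Then $t$ replaces that zero as a root. In both cases $S$ is injective on $M$, and $M$ is a disjoint union of rays.

A triple $(p,q,r)$ stands for the equation $pq=r$. A \emph{table} consists of the multiplication tables of all the $K_n$ and finitely many further triples. A \emph{cell} $(y;x_1,x_2,x_3)$ consists of the following three triples, which make up one instance of $\Eq{1729}$ or $\Eq{1526}$. Indices are read modulo $3$.
\[
\begin{array}{lccc}
\toprule
 &T_1&T_2&T_3\\ \midrule
\text{Case I}&(y,x_1,x_2)&(x_2,y,x_3)&(Sy,x_3,x_1)\\
\text{Case II}&(x_1,y,x_2)&(y,x_2,x_3)&(Sy,x_3,x_1)\\ \bottomrule
\end{array}
\]

We say that $(p,q,r)$ \emph{answers} three formal \emph{questions}: the product question $\qp pq$ and the division questions $\ql pr$ and $\qr rq$. We discard $\qr rq$ when $q$ is a root in Case I, and $\ql pr$ when $p$ is a root in Case II. Discarded questions are ignored from now on. A question is \emph{internal} if both of its entries lie in the same copy $K_n$.

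In a cell with $x_j=x$, each of $T_{j-1}$ and $T_j$ answers a question about $x$ and $y$ (or $Sy$). We join these two questions by a directed \emph{link} $\ell_j(y,x)$:
\[
\begin{array}{lccc}
\toprule
 &\ell_1(y,x)&\ell_2(y,x)&\ell_3(y,x),\ y\text{ not a root}\\ \midrule
\text{Case I}&\qp yx\to\ql{Sy}x&\ql yx\to\qp xy&\qr xy\to\qp{Sy}x\\
\text{Case II}&\qp xy\to\ql{Sy}x&\qr xy\to\qp yx&\ql yx\to\qp{Sy}x\\ \bottomrule
\end{array}
\]
The link is \emph{closed} in a table if the table contains a cell for $y$ with $x_j=x$.

Each link joins a product question to a division question, and each question is the tail of exactly one link. Two steps lead from $\qp pq$ to $\qp q{Sp}$ in Case I, and to $\qp{S^2q}p$ in Case II. As $S$ has no periodic points, there is no directed cycle. Since all out-degrees are one, there is no cycle at all. Thus \emph{the links form a forest}. Two questions lie in the same tree exactly when their forward paths meet. The unordered pair of rays containing the entries of a question is constant on each tree.

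\begin{definition}
A table is \emph{coherent} if
\begin{itemize}
\item[(C1)] no question is answered by two different triples, and
\item[(C2)] any two answered questions in the same tree are joined by a path of closed links.
\end{itemize}
\end{definition}

Paths in a forest are unique, so in a coherent table
\begin{equation}\label{closed}
\text{a link is closed as soon as both of its ends are answered.}
\end{equation}
The table consisting only of the $K_n$ is coherent. Indeed, by Lemma~\ref{affine} each internal question is answered exactly once, and the link leaving it is closed and leads to an internal question.

A \emph{gap} of type $(y,j)$ is a triple of the table that has the form $T_j$ for this $y$, but is not the $j$th triple of any cell for $y$ in the table. We make one exception: there are no gaps of type $(y,2)$ when $y$ is a root. By Lemma~\ref{affine}, a triple inside a copy $K_n$ can only be a gap of type $(t,3)$.

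We enlarge tables by two moves. In each, $v$ is \emph{fresh}. This means that $v$ is the zero of a copy $K_n$, $n\ge1$, which contains no entry of a further triple and none of the other elements involved in the move. In particular, no tree that pairs the ray of $v$ with a ray outside $K_n$ has an answered question.
\begin{itemize}
\item \emph{Starting a tree.} If the tree of $\qp pq$ has no answered question, add $(p,q,v)$.
\item \emph{Filling a gap.} Given a gap of type $(y,j)$, set $x_{j+2}=v$ and add the other two triples of the cell.
\end{itemize}
When a gap is filled, the newly answered questions involving $v$ fall into at most three groups: the ends of $\ell_{j+2}(y,v)$, a question about $x_j$ and $v$, and a question about $x_{j+1}$ and $v$. (If that link is absent, the first group is just $\qp{Sy}v$.) Call the gap \emph{regular} if these groups lie in different trees. This is certainly so if the entries of the gap lie on three different rays.

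\begin{lemma}\label{moves}
Starting a tree and filling a regular gap both preserve coherence.
\end{lemma}

\begin{proof}
When a tree is started, $p$ and $q$ lie on different rays, since otherwise the forward path from $\qp pq$ would reach an internal question. The newly answered questions therefore lie in different trees, none of which had an answered question.

Now let $T$ be a regular gap of type $(y,j)$. It answers one end of each of $\ell_j(y,x_j)$ and $\ell_{j+1}(y,x_{j+1})$. The new answers not involving $v$ are to the opposite ends, which are a division question and a product question. (If $j=3$ and $y$ is a root, the first link is absent and the division question is discarded.) Neither link was closed, for otherwise (C1) would place $T$ in a cell of the required kind. By \eqref{closed}, the opposite ends were unanswered. They are now attached to old answered questions by closed links.

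The questions involving $v$ lie in trees that had no answered question. By regularity, each such tree receives either one question or the two ends of a closed link.
\end{proof}

\begin{lemma}[Completion]\label{completion}
Let $\mathcal T$ be a coherent table containing $(x,x,Sx)$ for every $x\in M$. Suppose that all gaps are regular in every coherent table obtained from $\mathcal T$ by finitely many moves. Then $\mathcal T$ extends to a total operation on $M$ obeying \textup{(C1)}. This operation satisfies $\Eq{1729}$ in Case I, and $\Eq{1323}$ in Case II.
\end{lemma}

\begin{proof}
We first show that any product question $Q$ can be answered in finitely many moves. If its tree has no answered question, start the tree. Otherwise, if $Q$ is unanswered, consider the first link $\ell_j(y,x)$ on a shortest path from an answered question to $Q$. This link is not closed. So the triple answering its first end is a gap of type $(y,j)$ or $(y,j-1)$, unless the type in question is $(y,2)$ with $y$ a root.

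In that exceptional situation the link is $\ell_2(y,x)$, and its unanswered end is $\ql yx$ in Case I or $\qr xy$ in Case II. This division question is the head of no link, so it is a leaf. It therefore cannot lie on our path, which ends at a product question. Hence we do have a gap. Filling it brings the answered questions closer to $Q$, and we repeat.

Answer the countably many product questions in turn, and take the union of the tables. By Lemma~\ref{moves}, the union obeys (C1) and \eqref{closed}. It is thus a total operation with squaring map $S$, and every link whose division end is answered is closed.

In Case I, given $x,y$, the link $\ell_2(y,yx)$ is closed. By (C1) its cell has $x_1=x$, so $(Sy)((yx)y)=x$. In Case II, the link $\ell_1(y,(Sy)x)$ is closed. By (C1) its cell has $x_3=x$, so $y(((Sy)x)y)=x$.
\end{proof}

\subsection{The law $\Eq{1323}$}

\begin{proposition}\label{p1323}
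$\Eq{1323}\nmodels\Eq{2744}$.
\end{proposition}

\begin{proof}
Work in Case II. Let $p,q,q',r$ be the zeros of four different copies, and add $(p,q,r)$ and $(p,q',r)$ to the tables of the copies. The question $\ql pr$ is discarded. The other four questions involve four different pairs of rays, so the table is coherent.

Each further triple has its entries in three different copies, and both moves preserve this property. Hence all gaps are regular, and Lemma~\ref{completion} gives a model of $\Eq{1323}$ in which $L_p$ is not injective. But $\Eq{2744}$ says $R_yL_{Sy}L_y=\mathrm{id}$, which makes every $L_y$ injective.
\end{proof}

\subsection{The law $\Eq{1729}$}

We now work in Case I, where $x\op y=1-x+iy$ on each copy. Name five elements of $K_0$:
\[
a=St=0,\qquad b=Sa=1,\qquad c=Sb=i,\qquad d=Sc=-i,\qquad k=1+i .
\]
They satisfy $ac=a$, $aa=b$ and $ak=c$. Moreover
\begin{equation}\label{nosol}
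a\op Sx\ne x\qquad(x\in K_0),
\end{equation}
because equality would mean that $2+i$ divides $1+i$ in $\Z[i]$.

\begin{lemma}\label{regular}
A gap of type $(y,j)$ is regular unless one of the following holds:
\begin{itemize}
\item[(a)] $j=1$ and $x_2=S^2y$;
\item[(b)] $j=2$, $x_3$ is not a root, and $y=Sx_3$;
\item[(c)] $j=3$ and $y=Sx_3$;
\item[(d)] $j=3$, $x_1$ is not a root, and $y=S^2x_1$ or $x_3=Sx_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be a root and let $p$ lie on another ray. The forward path from a question about $p$ and $v$ passes through $\qp{p'}{Sv}$ for some $p'$, which we call its \emph{label}. Following the links gives
\[
\begin{array}{lccc}
\toprule
\text{question}&\qp vp,\ \ql pv&\qp pv,\ \ql vp&\qr vp\\
\text{label}&p&Sp&S^2p\\ \bottomrule
\end{array}
\]
and $\qr pv$ is discarded. Since $S$ is injective, questions with different labels lie in different trees.

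For $j=1$, the groups are represented by $\qp{Sy}v$ and $\ql{x_2}v$, with labels $S^2y$ and $x_2$. For $j=2$, they are represented by $\qp yv$ and $\qr v{x_3}$, with labels $Sy$ and $S^2x_3$. For $j=3$, they are represented by $\ql yv$, $\ql v{x_3}$ and $\qr v{x_1}$, with labels $y$, $Sx_3$ and $S^2x_1$. A question $\qr vx$ is present only when $x$ is not a root. Comparing labels gives the list.
\end{proof}

\begin{proposition}\label{p1729}
There is a model $M$ of $\Eq{1729}$ with an element $t$ such that $t\notin tM$ and $(t\op St)\op St\ne t$. In particular, $\Eq{1729}\nmodels\Eq{817}$.
\end{proposition}

\begin{proof}
\emph{The seed.} Let $u_n$ be the zero of $K_n$. Starting from the tables of the copies, fill seven gaps in the order below. At step $n$ the fresh element is $u_n$.
\[
\begin{array}{cccl}
\toprule
n&\text{gap}&\text{type}&\text{new triples}\\ \midrule
1&(a,c,a)&(t,3)&(t,a,u_1),\ (u_1,t,c)\\
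2&(a,a,b)&(t,3)&(t,b,u_2),\ (u_2,t,a)\\
3&(a,k,c)&(t,3)&(t,c,u_3),\ (u_3,t,k)\\
4&(t,a,u_1)&(a,2)&(a,u_4,t),\ (b,u_1,u_4)\\
5&(t,b,u_2)&(b,2)&(b,u_5,t),\ (c,u_2,u_5)\\
6&(t,c,u_3)&(c,2)&(c,u_6,t),\ (d,u_3,u_6)\\
7&(c,u_6,t)&(b,3)&(b,t,u_7),\ (u_7,b,u_6)\\ \bottomrule
\end{array}
\]
Each gap is regular by Lemma~\ref{regular}, so the result is coherent. Now add eight more triples:
\begin{gather*}
(t,t,a),\quad(a,t,u_4),\quad(u_4,a,u_5),\quad(a,u_7,u_8),\\
(u_8,a,t),\quad(t,u_8,u_9),\quad(u_9,t,u_7),\quad(Su_8,u_9,a).
\end{gather*}
They complete the five cells
\[
(t;t,a,u_4),\quad(a;t,u_4,u_5),\quad(a;u_7,u_8,t),\quad(t;u_8,u_9,u_7),\quad(u_8;a,t,u_9).
\]
The eight triples answer eighteen distinct questions, none of which was answered before. These are the unstarred questions in the following paths, whose links are all closed by the five cells. A star marks a question that was already answered.
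\begin{gather*}
\qp tt\to\ql at^*,\qquad \ql ta\to\qp at\to\ql bt^*,\qquad \qr ta\to\qp bt^*,\\
\qr{u_5}a\to\qp b{u_5}^*,\qquad \qp a{u_7}\to\ql b{u_7}^*,\qquad \ql a{u_4}\to\qp{u_4}a,\\
\ql{u_8}t\to\qp t{u_8}\to\ql a{u_8}\to\qp{u_8}a\to\ql{Su_8}a,\\
\ql t{u_9}\to\qp{u_9}t,\qquad \ql{u_4}{u_5},\qquad \ql{u_9}{u_7},\qquad \qp{Su_8}{u_9}.
\end{gather*}
The first five paths are attached to old answered questions. The sixth has label $a$ with respect to $u_4$. The only old answered questions on its pair of rays are $\qp a{u_4}$ and $\ql b{u_4}$, which have label $b$. The last five paths involve five different pairs of rays, on which nothing was answered before. So the enlarged table $\mathcal T$ is coherent.

\emph{Regularity.} We claim that a coherent table containing $\mathcal T$ has no gap $T$ as in Lemma~\ref{regular}(a)--(d). Recall that if $T$ answers an internal question, then it lies in one copy by (C1), and its type must be $(t,3)$.
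\begin{itemize}
\item[(a)] Here $T$ answers $\ql y{S^2y}$, which is internal unless $y=t$. If $y=t$, then both ends of the link $\ql tb\to\qp bt$ are answered. By \eqref{closed} this link is closed, so $T$ is not a gap of type $(t,1)$.
\item[(b)] Here $T$ answers the internal question $\qr{x_3}{Sx_3}$, but $j\neq3$.
\item[(c)] Here $y\neq t$, and $T$ answers $\qp{S^2x_3}{x_3}$, which is internal unless $x_3=t$. If $x_3=t$, then $T=(b,t,u_7)$, the third triple of the cell $(a;u_7,u_8,t)$.
\item[(d)] If $y=S^2x_1$, then $y\ne t$ and $T$ answers the internal question $\ql{S^3x_1}{x_1}$. If $x_3=Sx_1$, then $T$ answers the internal question $\qr{x_1}{Sx_1}$. This forces $y=t$ and $a\op Sx_1=x_1$ in $K_0$, contrary to \eqref{nosol}.
\end{itemize}

\emph{Conclusion.} By Lemma~\ref{completion}, $\mathcal T$ extends to a model of $\Eq{1729}$. In it,
\[
t\op((t\op t)\op(t\op t))=t\op b=u_2\ne t,
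\]
so $\Eq{817}$ fails. More generally, if $tx=t$, then $\Eq{1729}$ gives $x=a((tx)t)=aa=b$, which we have just excluded. Finally, $(ta)a=u_1a\ne t$ by (C1), since $\qr ta$ is answered by $(u_8,a,t)$.
\end{proof}

\section{Syntactic arguments}

We finish the proof of Theorem~\ref{main} by excluding all the remaining laws. In a linear magma $x\op y=\alpha x+\beta y$ over a commutative ring, give a leaf of a word the \emph{weight} $\alpha^l\beta^r$ if it is reached by $l$ left turns and $r$ right turns. A law holds exactly when each variable has the same total weight on both sides. Comparing weights verifies the following models.
\[
\begin{array}{lll}
\toprule
\text{ring}&(\alpha,\beta)&\text{satisfies}\\ \midrule
\Z/4\Z&(1,1)&\Eq{1729},\ \Eq{1323}\\
\Z/19\Z&(-2,3)&\Eq{1729},\ \Eq{1323}\\
\Z&(1,-1)&\Eq{1729}\\
\Z[i]&(-1,i)&\Eq{1729}\\
\Z/29\Z&(-7,2)&\Eq{1323}\\
\Z/43\Z&(-7,2)&\Eq{1516}\\ \bottomrule
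\end{array}
\]
The \emph{shape} of a word or law is obtained by replacing all its variables by $x$. A law implies its shape.

\subsection{Sides of the same shape}

Such sides have order at most two. Their lists of weights are $(1)$, $(\alpha,\beta)$, $(\alpha,\alpha\beta,\beta^2)$ or $(\alpha^2,\alpha\beta,\beta)$. The last three lists are
\[
\begin{array}{llll}
(-2,3),&(-2,-6,9),&(4,-6,3)&\text{in }\Z/19\Z,\\
(-7,2),&(-7,-14,4),&(6,-14,2)&\text{in }\Z/43\Z.
\end{array}
\]
Within each list, different sets of positions have different sums. So each variable occupies the same positions on both sides, and the law is a tautology.

\subsection{Sides of different shapes}

Put $s=xx$, and evaluate the one-variable words of order at most three at $x=1$:
\[
\begin{array}{lccccccccc}
\toprule
 &x&s&xs&sx&x(xs)&x(sx)&ss&(xs)x&(sx)x\\ \midrule
\Z[i]&1&i-1&-2-i&1&-2i&i-1&-2i&2+2i&i-1\\
\Z/29\Z&1&24&12&8&17&9&25&5&4\\
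\Z/43\Z&1&38&26&37&2&24&25&35&1\\ \bottomrule
\end{array}
\]
A word of order four is $xW$ or $Wx$ with $W$ of order three, or $sW$ or $Ws$ with $W$ of order two. It evaluates to $1$ exactly when $W$ has the following value:
\[
\begin{array}{lcccc}
\toprule
 &xW&Wx&sW&Ws\\ \midrule
\Z[i]&-2i&i-1&1&-2-i\\
\Z/29\Z&4&25&12&15\\
\Z/43\Z&4&37&26&23\\ \bottomrule
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{positive} and the previous subsection, it remains to exclude unlisted laws whose sides have different shapes.

We begin with a reduction common to (i) and (ii). The model $\Z/4\Z$ shows that the orders of the two sides are congruent modulo $4$. The shape $xs\simeq sx$ fails in $\Z[i]$ and in $\Z/29\Z$. So the law is $x\simeq w$ with $w$ of order four. By $\Z/4\Z$ again, either $w$ involves only $x$, or it has one $x$ and four occurrences of a second variable $y$. In the latter case the leaf $x$ has weight $3^{r-2l}=1$ in $\Z/19\Z$. As $3$ has order $18$ there, this forces $(l,r)=(1,2)$.

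(i) The rows for $\Z[i]$ leave six shapes for $w$:
\[
x(x(xs)),\quad x(ss),\quad (xs)s,\quad ((sx)x)x,\quad s(sx),\quad (x(sx))x.
\]
Proposition~\ref{p1729} excludes the first three, and subtraction on $\Z$ excludes the fourth. The last two give $\Eq{1629}$ and $\Eq{2441}$. Each has exactly one leaf with $(l,r)=(1,2)$, and the corresponding two-variable laws are $\Eq{1729}$ and $\Eq{2541}$.

(ii) The rows for $\Z/29\Z$ leave the shapes $x((sx)x)$, $s(xs)$ and $(ss)x$, which give $\Eq{1223}$, $\Eq{1426}$ and $\Eq{2644}$. Each has exactly one leaf with $(l,r)=(1,2)$, and the corresponding two-variable laws are $\Eq{1323}$, $\Eq{1526}$ and $\Eq{2744}$. Proposition~\ref{p1323} excludes the last.

(iii) The rows for $\Z/43\Z$ leave only the shapes $x\simeq(sx)x$ and $x\simeq s(xs)$. The first is $\Eq{255}$, which Proposition~\ref{p1516} excludes. In the second, the leaves on the right have weights $6,-14,-14,-28,8$. Any variable other than $x$ must occupy a set of positions of total weight zero modulo $43$. The only nonempty such sets are $\{1,2,5\}$ and $\{1,3,5\}$, and they overlap. So the law is $\Eq{1426}$, $\Eq{1516}$ or $\Eq{1489}$. Proposition~\ref{p1516} excludes the last.
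\end{proof}

\section{Conclusions and future directions}

In all three constructions the squaring map is fixed before any other product is chosen. For $\Eq{1729}$ and $\Eq{1323}$, its aperiodicity reduces consistency to a statement about paths in a forest, and only a finite seed has to be inspected. Two questions remain.
\begin{enumerate}
\item Which other infinite countermodels of \cite{etp} can be replaced by a completion lemma of this kind?
\item Can the whole implication graph be certified by finite and linear models, automated proofs, and a single general completion theorem?
\end{enumerate}

\appendix
\section{Numbered laws}\label{app}

The numbers are those of the ETP.
\[
\begin{array}{ll@{\qquad}ll}
\Eq{1}&x\simeq x&\Eq{1526}&x\simeq(yy)(y(xy))\\
\Eq{255}&x\simeq((xx)x)x&\Eq{1629}&x\simeq(xx)((xx)x)\\
\Eq{817}&x\simeq x((xx)(xx))&\Eq{1729}&x\simeq(yy)((yx)y)\\
\Eq{1223}&x\simeq x(((xx)x)x)&\Eq{2441}&x\simeq(x((xx)x))x\\
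\Eq{1323}&x\simeq y(((yy)x)y)&\Eq{2541}&x\simeq(y((yy)x))y\\
\Eq{1426}&x\simeq(xx)(x(xx))&\Eq{2644}&x\simeq((xx)(xx))x\\
\Eq{1489}&x\simeq(yx)(y(xy))&\Eq{2744}&x\simeq((yy)(yx))y\\
\Eq{1516}&x\simeq(yy)(x(xy))&&
\end{array}
\]

\end{document}
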